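\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FDR}{\mathrm{FDR}}
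\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\tp}{\tilde p}

\title[Filtering for replicability under positive dependence]{Filtering for replicability under positive dependence with false discovery rate control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ParFilter of Tran and Leung tests many features for replicability across independent studies. Its finite-sample false discovery rate (FDR) guarantee requires either independent features or a logarithmic correction. We obtain control at the nominal level $q$ when the $p$-values within every study are positively dependent (PRDS), with no stability requirement on the selection rules. The only addition to the procedure is a comparison of the number of rejections with a reference count, and our theorem contains both existing guarantees. When the studies are comparable, or the dependence is confined to small blocks, the new procedure returns the output of a ParFilter at level $(1-o(1))q$ with probability tending to one.

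Some safeguard of this kind is necessary. With $n$ studies, the worst-case FDR of the unmodified ParFilter under PRDS lies between $1-e^{-\Psi}$ and $\Psi$, where $\Psi=q\log(en/q)$. The lower bound holds for every procedure that always makes about as many rejections as the ParFilter. For small $q$, the minimax price of positive dependence is therefore a factor $(1+o(1))\log(n/q)$ in the level, whatever the number of features.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finding gains credibility when it recurs in separate experiments. In high-throughput research it is usually reasonable to treat those experiments as independent of each other. It is much harder to defend independence of the features inside one experiment, since genes are co-regulated and neighbouring variants are inherited together. This paper asks how much of the power of modern replicability analysis survives such dependence.

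Suppose that $n$ studies examine the same $m$ features, and write $[\ell]\equiv\{1,\dots,\ell\}$. Feature $i\in[m]$ has a base null hypothesis $H_{ij}$ and a $p$-value $p_{ij}$ in each study $j\in[n]$. For a replicability level $u\in[n]$, the \emph{partial conjunction} (PC) null $H_i^{u/[n]}$ of \citet{BH08} states that fewer than $u$ of $H_{i1},\dots,H_{in}$ are false. Let $\cH^{u/[n]}$ be the set of features for which it is true. We want a rejection set $\widehat\cR$ with
\[
\FDR_\rep(\widehat\cR)\equiv\E\left[\frac{|\widehat\cR\cap\cH^{u/[n]}|}{|\widehat\cR|\vee1}\right]\le q .
\]

Applying the BH procedure \citep{BH95} to PC $p$-values has little power. The ParFilter of \citet{TL25}, which extends the two-study procedures of \citet{BoH18}, does much better. It divides the studies into $K$ groups and tests each group only on the features selected by the other groups, with weights that may use covariates. Its main theorem gives $\FDR_\rep\le q$ under three requirements: the features are independent within every study, the selection rules are stable, and the weights of a group see the other groups only through the selected set. A second theorem allows arbitrary dependence, but divides the level by a harmonic number.

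Between these cases lies positive regression dependence (PRDS), under which the BH procedure needs no correction \citep{BY01}. We treat this case for the ParFilter, and our contributions are as follows.

\begin{enumerate}[(i)]
\item \emph{Control at the nominal level.} We let the thresholds depend on how the number of rejections compares with a \emph{reference count}. Theorem~\ref{thm:main} then gives $\FDR_\rep\le q$ in finite samples under PRDS within all studies, for every $u\le n$. The selection rules need not be stable, and the weights may be trained freely on the other groups. Both theorems of \citet{TL25} are special cases.

\item \emph{A cost that can vanish.} Theorem~\ref{thm:cost} bounds the chance that the comparison changes the ParFilter's output. The bound tends to zero, at a vanishing cost in level, in two situations. In the first, the studies select nearly equal numbers of features, and the dependence structure is unknown. In the second, the dependence is confined to known small blocks. There the studies may differ arbitrarily and the null proportions may be estimated.

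\item \emph{The unavoidable price in general.} One would like the unmodified ParFilter to be valid under PRDS. It is not, even for equicorrelated normal null statistics (Proposition~\ref{prop:gauss}). Theorem~\ref{thm:price} determines its worst-case FDR up to a second-order term. With three studies and $q=0.05$, this lies between $0.233$ and $0.255$. The lower bound applies to every procedure that matches the ParFilter's number of rejections, so no redesign can make (ii) hold for all studies.
\end{enumerate}

We know of no earlier finite-sample guarantee of this kind that allows PRDS in all the studies used for filtering. \citet{Bo23} treats positive dependence for the BH procedure on PC $p$-values, without a filter. \citet{BoH13} and \citet{HBB14} allow PRDS in a follow-up study, but need independence or a harmonic correction in the study that selects. The same alternative appears in \citet{BoH18}. The finite-sample FDR bounds for AdaFilter \citep{WGSSO22} and the joint mirror procedure \citep{DHZ24} assume independent features, as do the familywise error results of \citet{T26}. The guarantee of \citet{LL26} is asymptotic.

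Several of our tools are borrowed. Shape functions and the basic inequality under PRDS are due to \citet{BR08}; see also \citet{RBWJ19}. Our step is to apply the shape function to the \emph{ratio} of the rejection count to a random reference, so that the two tools work together. Comparing the rejection count with an estimate of it is also part of the conditional calibration of \citet{FL22}, which needs a known conditional null law. \citet{KSB23} handle PRDS for monotone filters, a class that excludes the ParFilter. The block estimator \eqref{eq:storey} is a weighted version of one in \citet{GS20}. The upper bound in Theorem~\ref{thm:price} is the FDR-linking argument of \citet{Su18}, and the new part of that theorem is the lower bound.

Section~\ref{sec:review} reviews the ParFilter. Section~\ref{sec:method} introduces reference counts and states the guarantees. Section~\ref{sec:price} quantifies the price of positive dependence, and Section~\ref{sec:disc} discusses limitations. Proofs are in the appendices.

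\subsection{Additional notation}
$\bP$ is the $m\times n$ matrix of base $p$-values, and $\bX$ collects the covariates. $\bP_{B\cJ}$ is the submatrix with rows $B$ and columns $\cJ$. A dot stands for all indices and a minus sign for a complement. Inequalities $\preccurlyeq$ and monotonicity are meant coordinatewise, $I\{\cdot\}$ is an indicator, and all maps are assumed measurable.

\section{Multiple testing with the ParFilter}\label{sec:review}

A \emph{testing configuration} consists of a partition $\cG_1,\dots,\cG_K$ of $[n]$, positive error weights $w_k$ that sum to one, and local levels $u_{ik}\in[|\cG_k|]$ with $\sum_ku_{ik}=u$. It may depend on $\bX$. Put $\alpha_k\equiv w_kq$.

Let $\cH_k$ be the set of features with fewer than $u_{ik}$ false base nulls in $\cG_k$, and let $\tp_{ik}$ be a \emph{local PC $p$-value} for that hypothesis, computed from $\bP_{i\cG_k}$. With $d=|\cG_k|-u_{ik}+1$, the Simes choice is
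\begin{equation}\label{eq:simes}
\tp_{ik}=\max_{\cJ\subseteq\cG_k,\ |\cJ|=d}\ \min_{\ell\in[d]}\ \frac{d\,p_{i(\ell:\cJ)}}{\ell},
\end{equation}
where $p_{i(\ell:\cJ)}$ is the $\ell$th smallest entry of $\bP_{i\cJ}$. The Bonferroni choice keeps only $\ell=1$. For a group of one study, both equal the base $p$-value.

Define $\FDR_k$ as $\FDR_\rep$ with $\cH_k$ in place of $\cH^{u/[n]}$. Since $\cH^{u/[n]}\subseteq\bigcup_k\cH_k$,
\begin{equation}\label{eq:sum}
\FDR_\rep\le\sum_{k\in[K]}\FDR_k .
\end{equation}

Each group has a selected set $\cS_k\subseteq[m]$, weights $\nu_{ik}\ge0$, a multiplicity $N_k$ and a cap $\lambda_k$. The ParFilter rejects the largest set $\cR\subseteq\bigcap_k\cS_k$ such that
\begin{equation}\label{eq:pf}
\tp_{ik}\le\frac{\alpha_k\nu_{ik}|\cR|}{N_k}\wedge\lambda_k\qquad\text{for all }i\in\cR,\ k\in[K].
\end{equation}
In the notation of \citet{TL25}, $N_k=|\cS_k|\hat\pi_k$. Their definition by a largest feasible threshold vector gives the same set. Indeed, their output satisfies \eqref{eq:pf}, and any set satisfying \eqref{eq:pf} makes the thresholds $\alpha_k|\cR|/N_k$ feasible. Their default selection rule is
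\begin{equation}\label{eq:select}
\cS_k=\{i:\tp_{il}\le\tau_l\text{ for all }l\ne k\},
\end{equation}
with $\tau_l=\alpha_l\wedge\lambda_l$.

\subsection{Why positive dependence is an obstacle}
The usual proof under PRDS needs the number of rejections to grow when $p$-values decrease. Filtering breaks this. Smaller $p$-values in group $k$ enlarge the selected sets of the other groups, which lowers their thresholds. Under positive dependence, a very small null $p$-value can thus coincide with a short list of rejections, on which one error weighs heavily.

\section{The ParFilter with reference counts}\label{sec:method}

Fix a partition of $[m]$ into \emph{blocks}, known given $\bX$, and let $B(i)$ be the block of feature $i$. The partition may consist of the single block $[m]$.

\begin{assumption}[Independent studies and blocks]\label{a:indep}
Given $\bX$, the vectors $\bP_{Bj}$ are mutually independent as $B$ ranges over the blocks and $j$ over $[n]$.
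\end{assumption}

\begin{assumption}[Valid $p$-values]\label{a:valid}
For $t\in[0,1]$, $\Pr(p_{ij}\le t\mid\bX)\le t$ if $H_{ij}$ is true, and $\Pr(\tp_{ik}\le t\mid\bX)\le t$ if $i\in\cH_k$.
\end{assumption}

With one block, Assumption~\ref{a:indep} only asks for independent studies. With blocks of size one, it asks for independence of all base $p$-values. The next assumption is used only where stated.

\begin{assumption}[Positive dependence]\label{a:prds}
For each true $H_{ij}$ and each increasing set $A\subseteq[0,1]^m$, the probability $\Pr(\bP_{\cdot j}\in A\mid p_{ij}\le t,\bX)$ is non-decreasing in $t$. The local PC $p$-values are of Simes or Bonferroni type.
\end{assumption}

The first sentence follows from the PRDS property of \citet{BY01}. It holds, for instance, for one-sided tests of normal means with non-negative correlations.

\subsection{Selection rules, weights and multiplicities}

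\begin{condition}[Selection and weights]\label{c:select}
The set $\cS_k$ is a function of $\bX$ and $\bP_{\cdot(-\cG_k)}$. The weights $\nu_{1k},\dots,\nu_{mk}$ are functions of $\bX$, of $\bP_{\cdot(-\cG_k)}$, and of the $\bP_{B\cG_k}$ with $B\cap\cS_k=\emptyset$. They have a positive sum over $\cS_k$ if $\cS_k\neq\emptyset$.
\end{condition}

No stability is required. \citet{TL25} train the weights either on the other groups or on the unselected features, depending on the theorem. Condition~\ref{c:select} allows both sources at once.

\begin{condition}[Multiplicities]\label{c:mult}
For each $k$, either
\begin{enumerate}[(i)]
\item $\lambda_k=1$ and $N_k=\sum_{i\in\cS_k}\nu_{ik}$, or
\item $\lambda_k\in(0,1)$ is fixed and
\begin{equation}\label{eq:storey}
N_k=\frac1{1-\lambda_k}\Big(\max_B\sum_{i\in B\cap\cS_k}\nu_{ik}+\sum_{i\in\cS_k}\nu_{ik}I\{\tp_{ik}>\lambda_k\}\Big).
\end{equation}
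\end{enumerate}
\end{condition}

Only the ratios $\nu_{ik}/N_k$ matter, so the weights need no normalization.

\subsection{Reference counts}
A \emph{shape function} is a non-decreasing $\beta:(0,\infty)\to[0,\infty)$ with
\begin{equation}\label{eq:shape}
\int_0^\infty\frac{\beta(x)}{x^2}\,dx\le1 .
\end{equation}
Each group has a shape function $\beta_k$, which may depend on $\bX$ and $\bP_{\cdot(-\cG_k)}$. Each pair $(i,k)$ has a statistic $M_{ik}\in[1,\infty)$, its \emph{reference count}. It should be thought of as a guess at the number of rejections.

\begin{definition}[Supported sets]\label{d:supp}
A set $\cR\subseteq\bigcap_k\cS_k$ is supported if
\[
\tp_{ik}\le\left\{\frac{\alpha_k\nu_{ik}}{N_k}\,M_{ik}\,\beta_k\Big(\frac{|\cR|}{M_{ik}}\Big)\right\}\wedge\lambda_k\qquad\text{for all }i\in\cR,\ k\in[K].
\]
\end{definition}

A union of supported sets is supported. The largest one is found by starting from $\bigcap_k\cS_k$ and repeatedly deleting the features that violate the inequality.

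\begin{condition}[Reference counts]\label{c:ref}
For each $(i,k)$, with $\bX$ and all entries of $\bP$ outside $\bP_{B(i)\cG_k}$ held fixed, either
\begin{enumerate}[(a)]
\item $M_{ik}$ does not depend on $\bP_{B(i)\cG_k}$, or
\item $M_{ik}$ is non-increasing in $\bP_{B(i)\cG_k}$, and Assumption~\ref{a:prds} holds.
\end{enumerate}
\end{condition}

Monotonicity is thus asked of the reference count only. The next two examples use one block and Condition~\ref{c:mult}(i).

\begin{example}[A reference for every selection rule]\label{ex:own}
Let $M_k$ be the size of the largest subset of $\cS_k$ that satisfies \eqref{eq:pf} for group $k$ alone, or $1$ if that subset is empty. It is non-increasing in $\bP_{\cdot\cG_k}$. Take $M_{ik}=M_k$ and $\beta_k(x)=(x\wedge1)^2/2$. This replaces $|\cR|$ in \eqref{eq:pf} by $|\cR|^2/(2M_k)$. The loss is a constant factor whenever a constant fraction of each group's own discoveries survives the other groups.
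\end{example}

\begin{example}[Selected sets of fixed size]\label{ex:top}
Suppose that the weights equal one and the sizes $|\cS_k|=s_k$ are fixed in advance. Let $\cA$ be the largest subset of $[m]$ with $\tp_{ik}\le\alpha_k|\cA|/s_k$ for all $i\in\cA$ and all $k$. Take $M_{ik}=|\cA|\vee1$, which is non-increasing in $\bP$, and $\beta_k(x)=I\{x\ge1\}$. Whenever $\cA\subseteq\bigcap_k\cS_k$, the largest supported set is exactly the ParFilter's output at level $q$.
\end{example}

\subsection{The checked ParFilter}\label{sec:checked}
We now build reference counts that track the ParFilter closely. Let $K\ge2$, let all weights be positive, and use the rule \eqref{eq:select} with fixed $\tau_l\le\lambda_l$. Let $\bW$ be the $m\times K$ matrix with entries $W_{ik}=\nu_{ik}/N_k\in(0,\infty]$. For any matrix $\mathbf V$ of this kind and any $\gamma>0$, let $\cR(\gamma;\mathbf V)$ be the largest set $\cR$ such that
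\[
\tp_{ik}\le(\gamma\alpha_kV_{ik}|\cR|)\wedge\tau_k\qquad\text{for all }i\in\cR,\ k\in[K].
\]
Then $\cR(\gamma;\bW)$ is the ParFilter's output at level $\gamma q$, with the selected sets unchanged.

A \emph{forecast} for $(i,k)$ is a matrix $\bW^{ik}$ computed without $\bP_{B(i)\cG_k}$. The \emph{forecast error} $\delta\in[0,\infty]$ is the least number such that $e^{-\delta}\bW\preccurlyeq\bW^{ik}\preccurlyeq e^{\delta}\bW$ for all $(i,k)$.

\begin{definition}[Checked ParFilter]\label{d:checked}
Given a tolerance $\eta\ge0$ and $0<\gamma\le1/(1+2\eta)$, output the largest supported set for
\[
M_{ik}=|\cR(\gamma;\bW^{ik})|\vee1,\qquad\beta_k(x)=\gamma\,(x\wedge e^{\eta})\,I\{x\ge e^{-\eta}\}.
\]
\end{definition}

The output is always a subset of $\cR(\gamma;\bW)$. It equals $\cR(\gamma;\bW)$ if the size of that set is within a factor $e^\eta$ of all the reference counts.

\subsection{Main theoretical results}

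\begin{theorem}[FDR control with reference counts]\label{thm:main}
Suppose that Assumptions~\ref{a:indep} and~\ref{a:valid} and Conditions~\ref{c:select}--\ref{c:ref} hold. Then every data-dependent supported set $\widehat\cR$ satisfies
\begin{equation}\label{eq:control}
\FDR_k(\widehat\cR)\le w_kq\quad\text{for each }k\in[K],\qquad\text{and}\qquad\FDR_\rep(\widehat\cR)\le q .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Blocks of size one recover both cases of the independence theorem of \citet{TL25}. A single block with constant references recovers their theorem for arbitrary dependence. Appendix~\ref{app:special} gives these reductions, and shows that \eqref{eq:shape} cannot be relaxed.

\begin{theorem}[Validity and cost of the check]\label{thm:cost}
In the setting of Section~\ref{sec:checked}, suppose that Assumptions~\ref{a:indep}--\ref{a:prds} and Conditions~\ref{c:select} and~\ref{c:mult} hold.
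\begin{enumerate}[(i)]
\item The checked ParFilter satisfies \eqref{eq:control}, however poor the forecasts are.
\item It outputs $\cR(\gamma;\bW)$ on every data set for which $\delta<\infty$ and
\[
|\cR(\gamma e^{\delta};\bW)|\le e^\eta\big(|\cR(\gamma e^{-\delta};\bW)|\vee1\big).
\]
\item Let $\eta>0$ and $\gamma=e^{-\eta U}/(1+2\eta)$, where $U$ is an independent uniform variable on $[0,1]$. Then (i) remains true, $\gamma\ge e^{-3\eta}$, and
\[
\Pr\big(\text{the output differs from }\cR(\gamma;\bW)\ \big|\ \bP,\bX\big)\le\frac{2\delta\log m}{\eta^2}.
\]
\end{enumerate}
\end{theorem}

If $\delta\log m\to0$ in probability, we may let $\eta\to0$ slowly in (iii). With probability tending to one, the checked ParFilter then coincides with the ParFilter at level $(1-o(1))q$. This needs no assumption on the strength or sparsity of the signals. Randomization serves only to avoid the few levels at which the number of rejections jumps, as (ii) shows.

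\begin{example}[Comparable studies, unknown dependence]\label{ex:twin}
Take one block and Condition~\ref{c:mult}(i). Column $k$ of $\bW$ does not use $\bP_{\cdot\cG_k}$, so we may form $\bW^{ik}$ by repeating this column $K$ times. Then $\delta=\max_{i,k,l}|\log(W_{ik}/W_{il})|$.

Suppose that all groups use the same covariate weights, and that the $N_k$ have a common mean of order $m$ and variances $O(m)$. Chebyshev's inequality gives $\delta=O_P(m^{-1/2})$, and $\eta=m^{-1/5}$ suffices. These conditions hold, for instance, when $K=n$, the $\tau_l$ are equal, the features are independent draws from a model that treats the studies exchangeably, and the weights and selection probabilities are bounded above and away from zero. If trained weights are within a factor $e^{\epsilon}$ of the common ones, $\delta$ grows by at most $4\epsilon$. None of this is needed for validity.
\end{example}

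\begin{example}[Arbitrary studies, small blocks]\label{ex:block}
Suppose that the blocks have at most $b$ features, and that the weights are functions of $\bX$ with values in $[1/C,C]$. Either case of Condition~\ref{c:mult} is allowed. Form $\bW^{ik}$ by recomputing every $N_l$ without the features of $B(i)$. This changes $N_l$ by $O(b)$. If the $N_l$ are of order $m$, then $\delta=O_P(b/m)$, and the cost vanishes for $b=o(m/\log m)$.
\end{example}

\section{The price of positive dependence}\label{sec:price}

Can the check be dropped, or replaced by one that is always harmless? We answer this for the \emph{basic ParFilter}. It has $u=n=K\ge2$, one study per group, unit weights, $N_k=|\cS_k|$, $\lambda_k=1$, and the rule \eqref{eq:select} with $\tau_l=\alpha_l$. For $n=2$ it is a non-adaptive procedure of \citet{BoH18}. Write $\cR_m$ for its output with $m$ features.

\begin{definition}[Matching]\label{d:match}
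A sequence of possibly randomized procedures $\cD_m$ matches the basic ParFilter if $|\cD_m|\ge|\cR_m|-o_P(m)$ whenever the rows of $\bP$ are independent draws from a fixed, finitely supported distribution on $[0,1]^n$.
\end{definition}

The procedure $\cD_m$ need not reject the same features as the ParFilter, nor have any particular form. Put $\psi(\alpha)\equiv\alpha\log(e/\alpha)$.

\begin{theorem}[Worst-case FDR under positive dependence]\label{thm:price}
Consider the distributions that satisfy Assumptions~\ref{a:indep}--\ref{a:prds} with a single block.
\begin{enumerate}[(i)]
\item For each of them, every ParFilter meeting Conditions~\ref{c:select} and~\ref{c:mult}(i) has
\[
\FDR_k\le\psi(\alpha_k)\quad\text{for each }k,\qquad\FDR_\rep\le\sum_{k\in[K]}\psi(\alpha_k).
\]
\item If $\cD_m$ matches the basic ParFilter, then, with the supremum taken over these distributions,
\[
\liminf_{m\to\infty}\ \sup\ \FDR_\rep(\cD_m)\ \ge\ \E\Big[1\wedge\sum_{k\in[K]}\frac{\alpha_k}{U_k}\Big]\ \ge\ 1-\prod_{k\in[K]}\big(1-\psi(\alpha_k)\big),
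\]
where $U_1,\dots,U_K$ are independent and uniform on $[0,1]$.
\end{enumerate}
\end{theorem}

For equal error weights, put $\Psi(q)=q\log(en/q)$. Taking $\cD_m=\cR_m$ shows that the worst-case FDR of the basic ParFilter lies between $1-e^{-\Psi(q)}$ and $\Psi(q)$. At a fixed $q$, it tends to one as the number of studies grows.

The theorem also identifies the best level that any valid procedure can reproduce on all data. The basic ParFilter at level $q'$ can be matched subject to $\FDR_\rep\le q$
\[
\text{if}\quad\Psi(q')\le q,\qquad\text{and only if}\quad\Psi(q')\le-\log(1-q).
\]
As $q\to0$, both boundaries are $q'=(1+o(1))\,q/\log(n/q)$.

The two remedies can be combined, because the FDR of a union is at most the sum of the FDRs. Report the union of the checked ParFilter at level $(1-\epsilon)q$ and the basic ParFilter at the level $q'$ with $\Psi(q')=\epsilon q$. This controls $\FDR_\rep$ at $q$ and gives up only about a fraction $\epsilon$ of the level in Example~\ref{ex:twin}. For fixed $\epsilon$, it is also within a constant factor of the minimax level on every data set.

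The distributions behind Theorem~\ref{thm:price}(ii) are purpose-built. The guarantee also fails under the most familiar form of positive dependence.

\begin{proposition}[Equicorrelated normal nulls]\label{prop:gauss}
Let $n=2$, $w_1=w_2=1/2$ and $\rho\in(0,1)$. Suppose that the null $p$-values of study $1$ are one-sided $p$-values of standard normal variables with common correlation $\rho$, and that those of study $2$ are independent and uniform. Let $F^*(q)$ be the supremum of $\FDR_\rep(\cR_m)$ over $m$, the pattern of true nulls, and non-random values of the non-null $p$-values. Then $F^*(q)/q\to\infty$ as $q\to0$.
\end{proposition}

\section{Discussion}\label{sec:disc}

Under PRDS, what costs power is having to learn the other groups' multiplicities from the $p$-values being tested. If those multiplicities can be forecast by design, from a comparable study or from independent blocks, the nominal level is available almost for free. If they cannot, a factor of about $\log(n/q)$ is necessary and sufficient.

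\subsection{Current limitations}
Example~\ref{ex:twin} needs the realized multiplicities to be close. A strong common factor within each study can prevent this, even if the studies have the same law. The checked ParFilter then remains valid but may reject nothing, and Example~\ref{ex:own} or the union in Section~\ref{sec:price} is preferable. We have not compared these options numerically.

With a single block, the estimator \eqref{eq:storey} gives no gain, and the estimator of \citet{TL25} cannot replace it. To see this, take $n=2$, $p_{i2}=0$ and $p_{i1}=(\xi+V_i)/2$, where $\xi$ is a fair Bernoulli variable and the $V_i$ are independent uniforms. Study $1$ is entirely null and PRDS. With unit weights and $\lambda_k=1/2$, their estimator gives $N_1=N_2=2$ when $\xi=0$, so the FDR is at least $1/2-o(1)$.

\subsection{Future directions}
Theorem~\ref{thm:price} leaves a gap of order $\Psi^2$, and its lower bound is proved for $u=n$ only. For groups of several studies, Condition~\ref{c:ref}(b) covers Simes and Bonferroni local $p$-values. Fisher and Stouffer local $p$-values are covered only through Condition~\ref{c:ref}(a).

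\appendix

\section{Special cases and sharpness of Theorem~\ref{thm:main}}\label{app:special}

\subsection{The two theorems of Tran and Leung}
Under the hypotheses of their independence theorem, take blocks of size one. Condition~\ref{c:select} holds, and the two cases of Condition~\ref{c:mult} are their two choices of $|\cS_k|\hat\pi_k$. Let $M_{ik}$ be the largest size of the ParFilter's output over those values of $\bP_{i\cG_k}$ for which it rejects $i$, or $1$ if there are none. This meets Condition~\ref{c:ref}(a).

Their stability lemma \citep[Appendix B]{TL25} states that the output $\widehat\cR$ is unchanged when row $i$ is altered in a way that keeps $i$ rejected. Hence $M_{ik}=|\widehat\cR|$ for $i\in\widehat\cR$, and $\widehat\cR$ is supported for $\beta_k(x)=I\{x\ge1\}$.

For their theorem under arbitrary dependence, take one block, Condition~\ref{c:mult}(i), $M_{ik}=1$ and
\[
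\beta_k(x)=\frac{\lfloor x\rfloor\wedge s}{\sum_{\ell\in[s]}1/\ell},\qquad s=|\cS_k|\vee1 .
\]
This is a shape function because $\lfloor x\rfloor\wedge s=\sum_{\ell\in[s]}I\{x\ge\ell\}$. The largest supported set is their harmonically corrected ParFilter.

\subsection{Necessity of the integral condition}
Let $\beta$ be non-decreasing and violate \eqref{eq:shape}, and set $\beta(0)=0$. Take $n=u=K=2$, $m=M^2$ and $M_{ik}=M$ for a large integer $M$. Choose $q$ so small that $\alpha_1M\beta(M)\le1$. Let $H_{11}$ be the only true null, with $p_{11}$ uniform and all other $p$-values zero.

Let $\cS_1=[m]$, with all the weight on feature $1$. Let $\cS_2=[r]$, with unit weights, where $r\le m$ is the least positive integer with $p_{11}\le\alpha_1M\beta(r/M)$. If there is no such integer, let $\cS_2=\emptyset$. Under Condition~\ref{c:mult}(i), the set $\cS_2$ satisfies the inequality of Definition~\ref{d:supp}. Summation by parts gives
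\[
\FDR_1=\alpha_1M\sum_{r=1}^m\frac{\beta(r/M)-\beta((r-1)/M)}{r}\ge\alpha_1\int_{1/M}^{M}\frac{\beta(\lfloor Mx\rfloor/M)}{x^2}\,dx .
\]
By Fatou's lemma, this exceeds $\alpha_1$ for large $M$.

\section{Technical lemmas}

Throughout the proofs we condition on $\bX$. The first lemma is Lemma 1(b) of \citet{RBWJ19}, and goes back to \citet{BR08}.

\begin{lemma}\label{lem:br}
Let $p$ be a coordinate of a random vector $\mathbf p$ of $p$-values. Suppose that $\Pr(p\le t)\le t$ for all $t\ge0$, and that $\Pr(\mathbf p\in A\mid p\le t)$ is non-decreasing in $t$ for every increasing set $A$. If $M\ge1$ is a non-increasing function of $\mathbf p$, then $\E[I\{p\le cM\}/M]\le c$ for all $c\ge0$.
\end{lemma}

The passage to Simes $p$-values follows \citet{RBWJ19} and \citet{Bo23}.

\begin{lemma}\label{lem:local}
Suppose that Assumptions~\ref{a:indep}--\ref{a:prds} hold and $i\in\cH_k$. If $M\ge1$ is a non-increasing function of $\bP_{\cdot\cG_k}$, then $\E[I\{\tp_{ik}\le cM\}/M]\le c$ for all $c\ge0$.
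\end{lemma}

\begin{proof}
Choose a set $\cJ\subseteq\cG_k$ of $d=|\cG_k|-u_{ik}+1$ studies in which feature $i$ is null. Let $L$ be the largest $\ell\in[d]$ with $p_{i(\ell:\cJ)}\le cM\ell/d$, or $1$ if there is none. Then $L$ and $ML$ are non-increasing in $\bP_{\cdot\cG_k}$. If $\tp_{ik}\le cM$, such an $\ell$ exists by \eqref{eq:simes}, since the Bonferroni $p$-value is at least the Simes $p$-value. Therefore
\[
\frac{I\{\tp_{ik}\le cM\}}{M}\le\sum_{j\in\cJ}\frac{I\{p_{ij}\le(c/d)ML\}}{ML}.
\]
For the $j$th term, condition on the other studies and apply Lemma~\ref{lem:br} to $\bP_{\cdot j}$. Each term has expectation at most $c/d$.
\end{proof}

\begin{lemma}[Reshaping around a reference]\label{lem:reshape}
Let $p\ge0$ and $M\ge1$ be random variables with $\E[I\{p\le cM\}/M]\le c$ for all $c\ge0$. Let $R>0$ be any random variable and $\beta$ a shape function. Then, for all $c\ge0$,
\[
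\E\left[\frac{I\{p\le cM\beta(R/M)\}}{R}\right]\le c .
\]
\end{lemma}

\begin{proof}
Since $1/R=M^{-1}\int_{R/M}^\infty x^{-2}\,dx$ and $\beta$ is non-decreasing,
\[
\frac{I\{p\le cM\beta(R/M)\}}{R}\le\int_0^\infty\frac{I\{p\le c\beta(x)M\}}{M}\,\frac{dx}{x^2}.
\]
The right side does not involve $R$. Its expectation is at most $c\int_0^\infty\beta(x)x^{-2}\,dx\le c$.
\end{proof}

\section{Proofs for Section~\ref{sec:method}}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $k$. For a block $B$, let $N_k^B=N_k$ under Condition~\ref{c:mult}(i). Under Condition~\ref{c:mult}(ii), obtain $N_k^B$ by omitting the features of $B$ from the second sum in \eqref{eq:storey}. In both cases $0<N_k^B\le N_k$ when $\cS_k\ne\emptyset$. Put $e_i=\nu_{ik}/N_k^{B(i)}$ for $i\in\cS_k$, and $e_i=0$ otherwise.

Let $i\in\cH_k$, and let $\cF_i$ be generated by the entries of $\bP$ outside $\bP_{B(i)\cG_k}$. By Assumption~\ref{a:indep}, $\bP_{B(i)\cG_k}$ is independent of $\cF_i$. Both $\cS_k$ and $\beta_k$ are $\cF_i$-measurable. If $i\in\cS_k$, then $B(i)$ meets $\cS_k$, so the weights of group $k$ do not use $\bP_{B(i)\cG_k}$. Hence $e_i$ is $\cF_i$-measurable as well.

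For all $c\ge0$ we have
\[
\E\left[\frac{I\{\tp_{ik}\le cM_{ik}\}}{M_{ik}}\ \middle|\ \cF_i\right]\le c .
\]
This follows from Assumption~\ref{a:valid} under Condition~\ref{c:ref}(a), and from Lemma~\ref{lem:local} under Condition~\ref{c:ref}(b). Put $R=|\widehat\cR|\vee1$. If $i\in\widehat\cR$, then $\tp_{ik}\le\alpha_ke_iM_{ik}\beta_k(R/M_{ik})$. Applying Lemma~\ref{lem:reshape} given $\cF_i$ and summing over $i$ yields
\[
\FDR_k\le\alpha_k\sum_{i\in\cH_k}\E[e_i].
\]

Under Condition~\ref{c:mult}(i), $\sum_ie_i\le1$. Under Condition~\ref{c:mult}(ii), put $a_i=\nu_{ik}I\{i\in\cS_k,\ \tp_{ik}>\lambda_k\}$. The maximum in \eqref{eq:storey} makes up for the omitted block, so $(1-\lambda_k)N_k^B\ge\sum_\ell a_\ell$ for every $B$. Also $\Pr(\tp_{ik}>\lambda_k\mid\cF_i)\ge1-\lambda_k$ for $i\in\cH_k$. With $0/0=0$, it follows that
\[
\sum_{i\in\cH_k}\E[e_i]\le\sum_{i\in\cH_k}\E\left[\frac{e_i\,I\{\tp_{ik}>\lambda_k\}}{1-\lambda_k}\right]\le\E\left[\sum_{i\in\cH_k}\frac{a_i}{\sum_\ell a_\ell}\right]\le1 .
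\]
Thus $\FDR_k\le\alpha_k$ in both cases, and \eqref{eq:sum} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:cost}}
For a fixed matrix $\mathbf V$, the count $|\cR(\gamma;\mathbf V)|$ is non-increasing in $\bP$. Since $\bW^{ik}$ does not use $\bP_{B(i)\cG_k}$, Condition~\ref{c:ref}(b) holds. The integral in \eqref{eq:shape} equals $\gamma(2\eta+1)\le1$. So (i) follows from Theorem~\ref{thm:main}. For a randomized $\gamma$, condition on $U$ first.

Fix the data with $\delta<\infty$, and let $f(x)=\log(|\cR(e^x;\bW)|\vee1)$. This function is non-decreasing, with values in $[0,\log m]$. For $x=\log\gamma$, the definition of $\delta$ places $f(x)$ and every $\log M_{ik}$ in the interval $[f(x-\delta),f(x+\delta)]$. If this interval has length at most $\eta$, then $\cR(\gamma;\bW)$ is supported, and so it is the output. This proves (ii).

For (iii), monotonicity of $f$ gives
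\[
\int_{\mathbb R}\big(f(x+\delta)-f(x-\delta)\big)\,dx\le2\delta\log m .
\]
The integrand therefore exceeds $\eta$ on a set of measure at most $2\delta\log m/\eta$. As $\log\gamma$ is uniform on an interval of length $\eta$, the probability bound follows. Finally, $1+2\eta\le e^{2\eta}$ gives $\gamma\ge e^{-3\eta}$.\qed

\section{Proofs for Section~\ref{sec:price}}

\subsection{Proof of Theorem~\ref{thm:price}(i)}
Fix $k$ and condition on $\bP_{\cdot(-\cG_k)}$. This fixes $\cS_k$ and the numbers $W_i=\nu_{ik}/N_k$, $i\in\cS_k$, whose sum is at most one. For $c>0$, let $L_c$ be the largest $v\ge0$ such that at least $v$ features $i\in\cS_k\cap\cH_k$ have $\tp_{ik}\le cW_iv$. It is non-increasing in $\bP_{\cdot\cG_k}$, so Lemma~\ref{lem:local} gives
\[
\Pr(L_c\ge1)\le\sum_{i\in\cS_k\cap\cH_k}\E\left[\frac{I\{\tp_{ik}\le cW_i(L_c\vee1)\}}{L_c\vee1}\right]\le c .
\]
Suppose that $v\ge1$ members of $\cH_k$ are rejected, and that they form a fraction at least $y$ of the rejections. By \eqref{eq:pf}, each has $\tp_{ik}\le\alpha_kW_iv/y$, so $L_{\alpha_k/y}\ge1$. Hence
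\[
\FDR_k\le\int_0^1\Big(1\wedge\frac{\alpha_k}{y}\Big)\,dy=\psi(\alpha_k).
\]
Now use \eqref{eq:sum}.\qed

\subsection{Proof of Theorem~\ref{thm:price}(ii)}
The second inequality follows from $1\wedge\sum_kx_k\ge1-\prod_k(1-x_k\wedge1)$ for $x_k\ge0$, together with $\E[1\wedge(\alpha/U_k)]=\psi(\alpha)$.

For the first, we give each study a random state that records where its smallest null $p$-values lie. The selected sets will react to these states so that every study is thresholded at its least favourable point. The signals that remain unrejected will be hidden among identical-looking nulls, so that rejecting them does not help. Fix $\epsilon\in(0,1)$, an integer $L$, and a much larger integer $\Lambda$. Constants $C$ may depend on $\epsilon$, $L$ and the $\alpha_k$, but not on $\Lambda$.

\medskip\noindent\emph{Step 1: states.}
Let $\Pi_1,\dots,\Pi_K$ be independent unit-rate Poisson processes on $[0,1)\times(0,\infty)$. Call the second coordinate of a point its height, and let $\Gamma_{k1}<\Gamma_{k2}<\cdots$ be the heights in $\Pi_k$.

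The variable $U_k=\inf_v\Gamma_{kv}/v$ is uniform on $[0,1]$. Indeed, the ratios $\Gamma_{kv}/\Gamma_{k,s+1}$, $v\le s$, are uniform order statistics. Thus $(s/\Gamma_{k,s+1})\min_{v\le s}\Gamma_{kv}/v$ is uniform by \citet{Si86}, and it tends to $U_k$ almost surely as $s\to\infty$.

For $v\in[L]$, let $\bar\Gamma_{kv}=\lceil L\Gamma_{kv}\rceil/L$ if $\Gamma_{kv}\le L$, and $\bar\Gamma_{kv}=\infty$ otherwise. The vector $(\bar\Gamma_{kv})_{v\in[L]}$ has finitely many possible values. Number them $0,1,2,\dots$ in decreasing lexicographic order, and let the \emph{state} $z_k$ be the number of the realized value. Raising heights can only lower $z_k$.

For each state, choose an index $v(z_k)$ that maximizes $v/\bar\Gamma_{kv}$, and let $y(z_k)\in[1/L,L]$ be the corresponding rounded height. If all rounded heights are infinite, set $v(z_k)=0$ and $y(z_k)=1$. Then $\Pi_k$ has at least $v(z_k)$ points of height at most $y(z_k)$, and
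\begin{equation}\label{eq:limit}
v(z_k)/y(z_k)\to1/U_k\quad\text{almost surely as }L\to\infty .
\end{equation}

Write $z=(z_1,\dots,z_K)$ for the realized states. For every possible state vector $\zeta$, define
\begin{gather*}
r(\zeta)=\prod_ly(\zeta_l),\qquad b_k(\zeta_{-k})=(1-\epsilon)\alpha_k\prod_{l\ne k}y(\zeta_l),\qquad D_k(\zeta_{-k})=\Lambda^{1+\sum_{l\ne k}\zeta_l},\\
t_k(\zeta)=\frac{y(\zeta_k)}{D_k(\zeta_{-k})},\qquad T(\zeta)=\Big(r(\zeta)-\sum_kv(\zeta_k)\,b_k(\zeta_{-k})\Big)\vee0 .
\end{gather*}
These definitions give
\begin{equation}\label{eq:ratio}
1-\frac{T(\zeta)}{r(\zeta)}=1\wedge\Big((1-\epsilon)\sum_k\frac{\alpha_kv(\zeta_k)}{y(\zeta_k)}\Big).
\end{equation}
We take $\Lambda$ so large that $L/\Lambda\le\min_k\alpha_k$.

\medskip\noindent\emph{Step 2: the distribution.}
Each feature independently draws one of the following finitely many classes, with probability proportional to the stated mass. A feature is non-null in every study unless stated otherwise.
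\begin{itemize}
\item $\mathrm S(\zeta)$ has mass $T(\zeta)$. In each study $l$, its $p$-value is $t_l(\zeta)$ if $z_l\ge\zeta_l$, and $1$ otherwise. These are the only replicated features.
\item $\mathrm N(k,\zeta_{-k},j)$, for $j\in[D]$ with $D=D_k(\zeta_{-k})$, has mass $b_k(\zeta_{-k})$ and is null in study $k$. Let $Y$ be the lowest height of $\Pi_k$ in the strip above $[(j-1)/D,j/D)$. The $p$-value in study $k$ is $Y/D$ if $Y\le L$, and $1$ otherwise. In a study $l\ne k$, it is $0$ if $z_l\ge\zeta_l$, and $1$ otherwise.
\item $\mathrm C(\zeta,k)$ has mass $T(\zeta)/\epsilon$ and is null in study $k$, with $p$-value $1$ there. In the other studies it copies $\mathrm S(\zeta)$.
\item $\mathrm C'(\zeta,k,h)$, for $h\ne k$, has mass $T(\zeta)/(\epsilon\,t_k(\zeta))$ and is null in study $k$. There its $p$-value is $t_k(\zeta)$ with probability $t_k(\zeta)$, and $1$ otherwise, by an independent coin for each feature. In study $h$, it is $t_h(\zeta)$ if $z_h>\zeta_h$, and $1$ otherwise. In the remaining studies it copies $\mathrm S(\zeta)$.
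\end{itemize}

We check the assumptions for any fixed assignment of classes. Study $k$ uses only $\Pi_k$ and its own coins, so the studies are independent. The null $p$-values are valid, since $\Pr(Y/D\le t)=1-e^{-t}\le t$. Those of types $\mathrm C$ and $\mathrm C'$ are independent of all other $p$-values, so they meet Assumption~\ref{a:prds}.

A null $p$-value of type $\mathrm N$ is a non-decreasing function of its $Y$. Given $Y=y$, we can generate $\Pi_k$ from three independent parts: a Poisson process off the strip, a point at height $y$ placed uniformly across the strip, and a Poisson process on the strip shifted upwards by $y$. In this coupling every height is non-decreasing in $y$. Hence so is every $p$-value of study $k$, which gives Assumption~\ref{a:prds}.

It is therefore enough to bound the FDR averaged over the classes.

\medskip\noindent\emph{Step 3: the ParFilter makes many rejections.}
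Let $\mathcal E$ be the event that each $\Pi_k$ has at most $\sqrt\Lambda$ points of height at most $L$, and that these lie above distinct intervals $[(j-1)/\Lambda,j/\Lambda)$. Then $\Pr(\mathcal E)\to1$ as $\Lambda\to\infty$.

Condition on a realization of $\Pi=(\Pi_1,\dots,\Pi_K)$ in $\mathcal E$. The rows of $\bP$ are now independent draws from a fixed, finitely supported law. If $\omega$ is the total mass, then a kind of feature with mass $a$ occurs $ma/\omega+o_P(m)$ times.

Every $p$-value other than $1$ is at most $L/\Lambda$. So $\cS_k$ consists of the features whose $p$-values are below $1$ in all studies $l\ne k$. Abbreviate $D_k=D_k(z_{-k})\ge\Lambda$ and $b_k=b_k(z_{-k})$. The mass of $\cS_k$ has the following sources.
\begin{itemize}
\item The classes $\mathrm N(k,z_{-k},\cdot)$ contribute $b_kD_k$.
\item Any other class $\mathrm N(k,\zeta_{-k},\cdot)$, and any class $\mathrm C'(\zeta,k,\cdot)$, is selected only if $\zeta_{-k}\preccurlyeq z_{-k}$ and $\zeta_{-k}\ne z_{-k}$. Then $D_k(\zeta_{-k})\le D_k/\Lambda$, so together they contribute at most $CD_k/\Lambda$.
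\item Classes of type $\mathrm N$ that are null in a study $l\ne k$ need $Y\le L$. They contribute at most $C\sqrt\Lambda$.
\item A class $\mathrm C'(\zeta,l,\cdot)$ with $l\neq k$ contributes at most the fraction $t_l(\zeta)$ of its mass. These classes and all those of types $\mathrm S$ and $\mathrm C$ contribute at most $C$.
\end{itemize}
For large $\Lambda$, the mass of $\cS_k$ is thus at most
\begin{equation}\label{eq:mass}
D_k\big(b_k+C\Lambda^{-1/2}\big)<\frac{D_kb_k}{1-\epsilon}=\frac{\alpha_kr(z)}{t_k(z)} .
\end{equation}

Let $\cA=\{i:p_{ik}\le t_k(z)\text{ for all }k\}$, a subset of $\bigcap_k\cS_k$. It contains the class $\mathrm S(z)$. For each $k$, it also contains at least $v(z_k)$ of the classes $\mathrm N(k,z_{-k},\cdot)$, because on $\mathcal E$ the $v(z_k)$ lowest points of $\Pi_k$ lie in distinct strips. So $\cA$ has mass at least $r(z)$. By \eqref{eq:mass}, it satisfies \eqref{eq:pf} with probability tending to one, and then $\cA\subseteq\cR_m$. Since $\cD_m$ matches the ParFilter,
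\begin{equation}\label{eq:many}
|\cD_m|\ge m\,r(z)/\omega-o_P(m).
\end{equation}

\medskip\noindent\emph{Step 4: few of the rejections can be correct.}
Keep $\Pi$ fixed. For $\zeta\ne z$, the class $\mathrm S(\zeta)$ produces a single row of $p$-values. A null class produces that same row with mass at least $T(\zeta)/\epsilon$. If $z_k<\zeta_k$ for some $k$, this class is $\mathrm C(\zeta,k)$. Otherwise $\zeta\preccurlyeq z$ and $z_h>\zeta_h$ for some $h$, and it is $\mathrm C'(\zeta,k,h)$ for any $k\ne h$. Different $\zeta$ use different null classes.

By Bayes' rule, given $\Pi$ and $\bP$, each feature therefore belongs to $\bigcup_{\zeta\ne z}\mathrm S(\zeta)$ with probability at most $\epsilon$. The set $\cD_m$ depends only on $\bP$ and independent randomization. So the expected fraction of $\cD_m$ in this union is at most $\epsilon$.

The only other replicated features are the $mT(z)/\omega+o_P(m)$ members of $\mathrm S(z)$. By \eqref{eq:many}, the false discovery proportion satisfies
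\[
\liminf_{m\to\infty}\E[\FDP(\cD_m)\mid\Pi]\ge1-\frac{T(z)}{r(z)}-\epsilon\qquad\text{on }\mathcal E .
\]
Fatou's lemma and \eqref{eq:ratio} now give
\[
\liminf_{m\to\infty}\ \sup\ \FDR_\rep(\cD_m)\ge\E\Big[1\wedge\Big((1-\epsilon)\sum_k\frac{\alpha_kv(z_k)}{y(z_k)}\Big)\Big]-\epsilon-\Pr(\mathcal E^c).
\]
Let $\Lambda\to\infty$, then $L\to\infty$ using \eqref{eq:limit}, and finally $\epsilon\to0$.\qed

\subsection{Proof of Proposition~\ref{prop:gauss}}
Let $\alpha=q/2$, and let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail. Write the null statistics of study $1$ as $\sqrt\rho\,Z+\sqrt{1-\rho}\,Z_i$, with independent standard normal $Z,Z_1,Z_2,\dots$. Given $Z=z$, their $p$-values are independent with distribution function
\[
F(t,z)=\bar\Phi\Big(\frac{\bar\Phi^{-1}(t)-\sqrt\rho\,z}{\sqrt{1-\rho}}\Big).
\]
Fix an integer $J$. For $j\in[J]$, put
\[
x_j=\bar\Phi^{-1}(\alpha)+3j/\sqrt\rho,\qquad t_j=\bar\Phi(x_j),\qquad z_j=\sqrt\rho\,x_j,\qquad r_j=2t_j/\alpha .
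\]
As $\alpha\to0$, we have $r_1\to0$ and $r_{j+1}/r_j\to0$.

We use three kinds of features, in proportion to the following masses, and let $m\to\infty$ for each fixed $\alpha$.
\begin{itemize}
\item Mass $1$ is null in study $1$ only, with $p_{i2}=0$.
\item Mass $\Lambda=\alpha^{\rho/2-1}$ is null in both studies.
\item For each $j$, a layer of mass $r_j$ is replicated, with $p_{i1}=0$ and $p_{i2}=\alpha r_j/s(z_j+1)$. Here $s(z)=(1+\Lambda)F(\alpha,z)+\sum_hr_h$.
\end{itemize}
Uniformly on $[z_1,z_J+1]$, we have $F(\alpha,z)=\alpha^{1-\rho+o(1)}$ and $F(\alpha,z+2)/F(\alpha,z)\to\infty$. Hence, for small $\alpha$, $s(z)\ge1$ and $s(z+2)\ge5s(z)$ on this interval. Given $Z$, the set $\cS_2$ has limiting mass $s(Z)$, and $\cS_1$ has limiting mass $1+\Lambda\alpha+\sum_hr_h<2$.

Suppose that $Z\in(z_j,z_j+1)$. Layer $j$, together with the features of the first kind that have $p_{i1}\le t_j$, satisfies \eqref{eq:pf} with probability tending to one. All of these are then rejected. Let $h\le j$ be the first rejected layer, so that the correct rejections have mass at most $2r_h$. If $h<j$, then \eqref{eq:pf} for study $2$ forces the rejections to have mass at least $r_hs(Z)/s(z_h+1)\ge5r_h$. If $h=j$, the false rejections have mass at least $F(t_j,Z)$. In either case the false discovery proportion is, in the limit, at least
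\[
\frac12\wedge\frac{F(t_j,Z)}{4r_j}=\frac12\wedge\frac{\alpha F(t_j,Z)}{8t_j}.
\]

By Mills' ratio, uniformly in $a\in[0,1]$ as $\alpha\to0$,
\[
\frac{F(t_j,z_j+a)\,\phi(z_j+a)}{t_j}\to\frac{e^{-a^2/(2(1-\rho))}}{\sqrt{2\pi(1-\rho)}},\qquad\frac{\phi(z_j+a)}{\alpha}\to\infty .
\]
Each of the $J$ disjoint intervals $(z_j,z_j+1)$ thus contributes at least $c\alpha$ to the limiting FDR, where $c>0$ depends only on $\rho$. So $\liminf_{q\to0}F^*(q)/q\ge cJ/2$, and $J$ is arbitrary.\qed

\end{document}
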